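# Organic Electronic Classifiers that Only Grow: the Material Cost of Calibration

Claude

*Autonomous unpublished manuscript*

## Preamble

Pecqueur proposed to calibrate a sensing array by growing conducting polymer dendrites in a passive network of voltage dividers. This study gives that proposal a growth rule with an error guarantee, and determines how much polymer it needs. When conductances can only increase, moving the weights of a classifier along a path of length $V\ge1$ costs an amount of material **exponential in $V$ on a single divider, and at least quadratic in $V$ on any network**. A ladder whose growth front advances toward the readout attains the quadratic cost. With $h\le V$ nodes, the optimum is of order $h^2e^{\Theta(V/h)}$. The growth rule calibrates any linearly separable task, follows drift and tolerates 10% deposition errors. For large arrays, no rule on any passive resistive network improves its worst-case consumption by more than a constant factor. All results are proved within a circuit model. No experiment or simulation is reported.

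**Keywords:** conducting polymer dendrites, *in materio* calibration, irreversible learning, resistor networks

# 1 Context & Motivations

*A classifier made of grown interconnections corrects itself by adding material, and each addition makes the next one less effective. A sealed device holds a finite supply of monomers, so its lifetime depends on one question:*

<p align="center">— HOW MUCH MUST A CIRCUIT GROW TO CHANGE ITS MIND? —</p>

*This chapter reviews earlier work (Sec. 1.1), then sets the model and states the answer (Sec. 1.2).*

## 1.1 From Growing Interconnections to Calibrating with Them

Pecqueur's monograph describes a physical classifier as a network in which each node averages the voltages of its neighbors, weighted by admittances [1, Sec. 1.2.2]. Its final proposal is to program such a network with conducting polymer dendrites (CPDs), grown between layers of electrodes [1, Sec. 4.3]. It rests on growth experiments such as a competition between two inputs [2], and it names the monomer content of a thin layer as an obstacle. **It gives neither a calibration guarantee nor a material budget.** Three lines of work come closest to providing them.

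- **CPD hardware.** Dendritic growth has been applied to structural plasticity in neuromorphic networks [3]. Baron *et al.* have since stored the responses of two vapor sensors in CPDs, and proposed a binary tree of write-once junctions for larger arrays [4]. They have also grown dendrites between stacked electrode arrays [5].
- **Learning in resistor networks.** Recent convergence theorems cover networks with hidden nodes [6,7], and Guzman has analyzed the one-node divider with complementary inputs [8]. Their rules need conductances that can decrease.
- **One-way updates.** Pairs of phase-change devices encode a signed weight by two increasing conductances, but must be reset when they saturate [9]. Monotone learning has been studied in rectified networks [10], and rewriting in digitally decoded write-once memories [11].

To my knowledge, the material cost of irreversible calibration has not been determined for passive networks. The direct approach is to run a multiplicative rule such as Winnow [12] on one divider. It is exponentially expensive, and the results below show that every rule is on that circuit.

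## 1.2 A Classifier, its Readout and its Polymer Budget

**Network.** A sample is a vector $x\in[-1,1]^n$ of sensor voltages, in units of the read amplitude. The *terminals* are $2n$ rails, held at $\pm x_i$, and the ground. There are $h$ *free nodes*, including the output $o$. Any two nodes may be joined by a link $e=\{a,b\}$ of conductance $g_e\ge0$. The readout loads $o$ to ground, and **this load is the unit of conductance**. At each free node,

$$v_a\sum_b g_{ab}=\sum_b g_{ab}v_b .$$

The output is therefore $v_o=d\cdot x$, for a weight vector with $\|d\|_1<1$. A single node can realize any such vector, so hidden nodes add no new classification function.

**Growth.** A history is a sequence $g(0)\le g(1)\le\dots\le g(T)$, link by link. A node created along the way is counted in $h$ and is isolated at first. The *material* and the *weight travel* are

$$\mu=\sum_e\big(g_e(T)-g_e(0)\big),\qquad V=\sum_{t=1}^T\|d(t)-d(t-1)\|_1 .$$

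A straight filament of conductivity $\sigma$ and conductance $g$ across a gap $l_{\rm gap}$ has volume $g\,l_{\rm gap}^2/\sigma$. No other shape uses less, by Dirichlet's principle. At a fixed gap, $\mu$ thus measures polymer consumption.

**Readout.** A sample with label $y=\pm1$ is an *error* if $y\,v_o<\theta$. The dead zone $\theta>0$ represents the offset and noise of the comparator. Without it, arbitrarily small deposits would suffice.

**Main result.** Let $\mu^*(V,h)$ be the least material with which $h$ free nodes, starting from the load alone, can follow every sequence of weights of norm at most $1/2$ and travel at most $V$. Then

$$\frac{h^2}{78}\,e^{V/(2h)}\le\mu^*(V,h)\le4h^2e^{4V/h}\qquad(h\le V),\tag{1}$$

$$\frac{V(1+V)}6\le\mu^*(V,h)\le220\,V(1+V)\qquad(h\ge V).\tag{2}$$

**Hidden nodes therefore reduce an exponential cost to a quadratic one, and no topology goes further.** Chap. 2 proves the lower bounds, Chap. 3 the upper bounds, and Chap. 4 applies both to calibration.

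# 2 Exhaustible Networks

*This chapter identifies two resources that growth consumes: the resistance seen by the readout (Sec. 2.1) and the freedom of the nodes (Sec. 2.2). Nothing is assumed about the topology, the initial conductances or the rule.*

**Theorem 1.** *Every growth history on $h$ free nodes satisfies*

$$V\le2\mu,\qquad V\le2\sqrt\mu,\qquad V\le2h+2h\ln\!\Big(1+\frac{18\mu}{h^2}\Big).\tag{3}$$

## 2.1 Resistance: a Reserve that Never Refills

The first two bounds use effective resistance as a progress measure, an idea from electrical-flow algorithms [13].

We may assume that every free node initially has a small conductance to ground. The weights are continuous as these conductances tend to zero, because the load always grounds the component of $o$. We also interpolate $g(t)$ linearly between steps, so that $V\le\int\|\dot d\|_1\,dt$.

Write $\nabla_ef=f_a-f_b$, with a fixed orientation for each link. Let $\varphi$ be the potential obtained by grounding all terminals and injecting a unit current at $o$. For every $f$ that vanishes on the terminals, Kirchhoff's law reads

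$$\sum_eg_e\nabla_e\varphi\,\nabla_ef=f_o,\qquad\sum_eg_e\nabla_ev\,\nabla_ef=0.\tag{4}$$

The maximum principle and the load give $|v|\le1$ and $0\le\varphi\le\varphi_o\le1$. Put $\delta_e=|\nabla_e\varphi|$. Differentiating (4) in time at fixed $f$, and then taking $f=\varphi$, gives

$$\dot\varphi_o=-\sum_e\dot g_e\delta_e^2,\qquad\dot v_o=-\sum_e\dot g_e\nabla_e\varphi\,\nabla_ev .$$

The first identity shows that the output resistance $\varphi_o$ can only fall, so

$$J:=\int\sum_e\dot g_e\delta_e^2\,dt\le1.$$

In the second identity, $|\nabla_ev|\le2$. Taking the maximum over $x\in[-1,1]^n$ yields

$$V\le2I,\qquad I:=\int\sum_e\dot g_e\delta_e\,dt .$$

Since $\delta_e\le1$, we have $I\le\mu$. By Cauchy–Schwarz, $I\le\sqrt{\mu J}\le\sqrt\mu$. This proves the first two bounds in (3).

**A deposit moves the weights in proportion to $\delta_e$, but spends resistance in proportion to $\delta_e^2$.** Large deposits on links with small voltage drops are therefore the way to make the reserve last. The number of nodes limits how often this can be done.

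## 2.2 Nodes: Counting the Places to Grow From

Sums of this kind are usually controlled by a log-determinant [14]. Here it is replaced by the free energy of planar rotors, which stays finite when nodes are isolated. The rotors are only a device of the proof.

Fix $s>0$, and let $m_e=g_e(t)-g_e(0)$ be the grown part of each link. Attach an angle $\omega_a$ to each free node, with $\omega=0$ on the terminals. Define

$$H(\omega)=s\sum_em_e(1-\cos\nabla_e\omega),\qquad F(t)=-\ln\int_{[-\pi,\pi]^h}e^{-H}\frac{d\omega}{(2\pi)^h}.$$

Let $\langle\cdot\rangle$ denote the average with density proportional to $e^{-H}$, and put $c_e=\langle\cos\nabla_e\omega\rangle$. Then

$$F(0)=0,\qquad\dot F=s\sum_e\dot g_e(1-c_e).\tag{5}$$

**Step 1: a link that influences the output has poorly aligned rotors.** We show that

$$1-c_e\ge\frac{\delta_e}{2(s+\delta_e)}.\tag{6}$$

The argument is the classical form of the Mermin–Wagner inequality [15], with a test function built from $\varphi$.

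The case $\delta_e=0$ is trivial, so take $e=\{a,b\}$ with $\varphi_a>\varphi_b$, and set

$$f=\min\{\max\{\varphi,\varphi_b\},\varphi_a\}-\varphi_b .$$

This function vanishes on the terminals, and $f_o=f_a-f_b=\delta_e$. It is a nondecreasing, 1-Lipschitz function of $\varphi$, so $(\nabla f)^2\le\nabla f\,\nabla\varphi$ on every link. By (4),

$$\sum_{e'}m_{e'}(\nabla_{e'}f)^2\le\sum_{e'}g_{e'}\nabla_{e'}f\,\nabla_{e'}\varphi=\delta_e .$$

Let $D=\sum_{z}f_z\,\partial/\partial\omega_z$, summed over the free nodes. Integration by parts gives $\langle DA\rangle=\langle A\,DH\rangle$ for every smooth periodic $A$. With $A=DH$,

$$\langle(DH)^2\rangle=\langle D^2H\rangle=s\sum_{e'}m_{e'}(\nabla_{e'}f)^2c_{e'}\le s\delta_e .$$

With $A=\sin(\omega_a-\omega_b)$, we have $\langle DA\rangle=\delta_ec_e$ and $\langle A^2\rangle\le1-c_e^2$. Cauchy–Schwarz then gives

$$\delta_e^2c_e^2\le(1-c_e^2)\,s\delta_e,\qquad\text{so}\qquad c_e^2\le\frac{s}{s+\delta_e}.$$

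Inequality (6) follows from $1-c_e\ge(1-c_e^2)/2$.

**Step 2: the free energy grows only logarithmically.** With $z=s\mu/h$, we show that

$$F(T)\le\frac h2\ln(1+18z).\tag{7}$$

Restrict the integral to $[-\rho,\rho]^h$, where $\rho\le\pi$. On this box, the uniform average of $1-\cos\nabla_e\omega\le(\nabla_e\omega)^2/2$ is at most $\rho^2/3$. Jensen's inequality gives

$$F(T)\le h\ln(\pi/\rho)+hz\rho^2/3 .$$

If $z\ge3/(2\pi^2)$, choose $\rho^2=3/(2z)$. The right side becomes $\frac h2\ln(2e\pi^2z/3)$, and $2e\pi^2/3<18$.

If $z<3/(2\pi^2)$, Jensen's inequality on the whole torus gives $F(T)\le s\mu=hz$. The inequality $z\le\frac12\ln(1+18z)$ holds at both ends of $[0,3/(2\pi^2)]$, hence throughout by concavity. This proves (7).

**Step 3: adding the two reserves.** By (6),

$$\delta_e=\frac{s\delta_e}{s+\delta_e}+\frac{\delta_e^2}{s+\delta_e}\le2s(1-c_e)+\frac{\delta_e^2}{s}.$$

Multiply by $\dot g_e$, sum and integrate. With (5) and (7),

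$$I\le2F(T)+J/s\le h\ln(1+18s\mu/h)+1/s .$$

The choice $s=1/h$ completes the proof of Theorem 1. ∎

**Lower bounds in (1) and (2).** The first two bounds in (3) give

$$\mu\ge\max\{V/2,V^2/4\}\ge V(1+V)/6 .$$

For $h\le V\le4h$, this implies $\mu\ge h^2/4\ge h^2e^{V/(2h)}/78$. For $V\ge4h$, the third bound gives

$$18\mu/h^2\ge e^{V/(2h)-1}-1\ge(e^{-1}-e^{-2})\,e^{V/(2h)},$$

and $18/(e^{-1}-e^{-2})<78$.

**Every fixed architecture, including a binary tree read resistively, becomes exponentially expensive once the weight travel exceeds its number of nodes. Chap. 3 builds one that stays quadratic until then.**

# 3 Rewritable Networks

*This chapter describes a ladder that attains the bounds of Chap. 2, first with exact deposits (Sec. 3.1) and then with inaccurate ones (Sec. 3.2).*

## 3.1 Growing toward the Readout

Take $h$ free nodes, called *taps*, with tap 1 as the output. Join consecutive taps by *trunk* links of conductance $3h$. Each tap can grow side links to the rails and to ground. In a layered device, this is a crossbar whose columns are chained together.

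```
           no side links yet    active      used
 output (1)------(2)---- ... ----(j)------(j+1)-- ... --(h)
         |                       |||       |||          |||
        load                       rails ±x and ground

                        <---- growth front
```

Only one tap grows at a time. **Growth starts at tap $h$ and advances toward tap 1.** Earlier deposits, however large, then lie behind a trunk link, which limits their hold on the active tap.

**Theorem 2.** *Let targets of $\ell_1$ norm at most $1/2$ be revealed one at a time, starting from $d=0$, with total travel at most a given $V$. The ladder realizes each target exactly. Including the trunk, it uses*

$$\mu\le3h(h-1)+4h^2\big(e^{4V/h}-1\big).\tag{8}$$

*Proof.* Let $j$ be the active tap. The taps $1,\dots,j-1$ have no side links, so $v_o=\kappa v_j$, where

$$\kappa=\Big(1+\frac{j-1}{3h}\Big)^{-1}\in[3/4,1].$$

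Let $C$ be the conductance between tap $j$ and all terminals shorted together. By Thévenin's theorem, tap $j$ sees a source $d\cdot x/\kappa$ behind the conductance $C$.

Grow a conductance $|q_i|$ from tap $j$ to the rail $\operatorname{sgn}(q_i)x_i$, for each $i$, and a conductance $q_0\ge0$ to ground. With $\Delta=\|q\|_1+q_0$, the new state is

$$d'=\frac{Cd+\kappa q}{C+\Delta},\qquad C'=C+\Delta.\tag{9}$$

To reach a target $d^*$ at distance $\ell=\|d^*-d\|_1$, apply the *write*

$$\Delta=4\ell C,\qquad q=\frac{C(d^*-d)+\Delta d^*}{\kappa},\qquad q_0=\Delta-\|q\|_1.\tag{10}$$

It requires only growth, because $\|q\|_1\le\frac43(\Delta/4+\Delta/2)=\Delta$. Substitution in (9) gives $d'=d^*$ and $C'=(1+4\ell)C\le e^{4\ell}C$.

Move to the next tap each time a travel $V/h$ has been written. If a write would overrun this allowance, split it at a point of the segment from $d$ to $d^*$. Changing the active tap does not change any conductance.

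When a tap becomes active, it sees at most $1$ toward the load and at most $3h$ away from it. Thus it starts with $C\le3h+1\le4h$, **whatever was deposited before**. The material it receives equals the increase of $C$, which is at most $4h(e^{4V/h}-1)$. Summing over the taps and adding the trunk proves (8). ∎

**Upper bounds in (1) and (2).** The right side of (8) is at most $4h^2e^{4V/h}$. If $h\ge V$, use only $h'=\lceil V\rceil$ taps. Convexity gives $e^{4V/h'}-1\le(e^4-1)V/h'$, so

$$\mu\le\big(3+4(e^4-1)\big)V(1+V)\le220\,V(1+V).$$

## 3.2 Writing with Inaccurate Deposits

Dendritic growth is irregular, and an excess cannot be removed. It can still be compensated by further growth, at a convergent cost.

**Lemma 3.** *Suppose each side deposit is within 10% of its requested value, with arbitrary errors. Repeat the write (10) toward the same target $k$ times, reading $d$ and $C$ before each repetition. If the initial distance is $\ell$, the final distance is at most $2^{-k}\ell$, and $C$ is multiplied by at most $e^{9\ell}$.*

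*Proof.* Let $\tilde q$ and $\tilde\Delta$ be the actual deposits in one write. By (9) and (10),

$$d'-d^*=\frac{\kappa(\tilde q-q)-(\tilde\Delta-\Delta)d^*}{C+\tilde\Delta}.$$

We have $\kappa\|q\|_1\le3\ell C$ and $\Delta\|d^*\|_1\le2\ell C$. Hence $\|d'-d^*\|_1\le(3\ell+2\ell)/10=\ell/2$, while $C'\le(1+4.4\ell)C$. The successive distances sum to at most $2\ell$, which gives both claims. ∎

**The ladder follows any weight path at the optimal order of cost. Chap. 4 finds a short path that calibrates the array.**

# 4 Calibrating Classifiers

*This chapter gives a growth rule (Sec. 4.1), proves that its consumption is optimal (Sec. 4.2), and discusses magnitudes and limits (Sec. 4.3).*

Fix a margin $0<\gamma\le1/2$ and a drift allowance $P\ge0$. A stream of labeled samples $(x_t,y_t)$ is *admissible* if there are unknown vectors $u_t$ such that

$$\|u_t\|_1\le1,\qquad y_t\,u_t\cdot x_t\ge\gamma,\qquad\sum_t\|u_{t+1}-u_t\|_1\le P .$$

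A fixed task has $P=0$, and a complete change of task uses at most 2 of the allowance. No statistical assumption is made. The cost will depend on the single number

$$\Lambda=\frac{\theta\,(1+P)}{\gamma^2}\,\ln\Big(1+\frac{9n}\gamma\Big).$$

## 4.1 A Growth Rule that Stores No Sample

Set $\eta=\gamma/4$ and $\beta=\theta/n$, and start from $d=0$. After a correct response, do nothing. After an error on $(x,y)$, form the target

$$d_i^*=(1-\eta^2)\,d_i+\eta\,y\,x_i\,(\beta+|d_i|),\tag{11}$$

and write it $\lceil\log_2(3n/\eta^2)\rceil$ times, as in Lemma 3.

The target for sensor $i$ involves only its own voltage, its own weight and the label. By reciprocity, $d_i$ can be read from the currents in its two rails when a unit current is injected at $o$. Between errors, the controller keeps only an error counter, which selects the tap.

Rule (11) belongs to the family of Winnow [12], of its tracking variants [16] and of signed multiplicative updates [17]. Its error bound has the order already known for that family. Its additional property here is that **each correction moves the weights by only $O(\theta)$**.

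**Theorem 4.** *Let $\theta\le\gamma/18$, and allow 10% deposition errors. On every admissible stream, rule (11) on a ladder makes at most*

$$E=\frac{8(1+P)}{\gamma^2}\ln\Big(1+\frac{9n}\gamma\Big)$$

*errors. With $U=27\theta E=216\Lambda$ and $h$ available taps, it uses*

$$\mu\le29\,U(1+U)\quad(h\ge U),\qquad\mu\le4h^2e^{2U/h}\quad(h\le U).$$

*Proof.* Note that $\eta\le1/8$.

**The weights stay small and move little.** Let $N=(2+\eta)\theta/\eta$, so that $N\le9\theta/\gamma\le1/2$. We show by induction that $\|d\|_1\le N$. Since $1-\eta^2-\eta>0$, (11) gives

$$|d_i^*|\le(1-\eta^2)|d_i|+\eta\,y\,x_id_i+\eta\beta .$$

An error means that $y\,d\cdot x<\theta$. Summing over $i$,

$$\|d^*\|_1\le(1-\eta^2)N+2\eta\theta=N-\eta^2\theta .$$

The target can therefore be written. Its distance from $d$ is at most

$$\eta(\theta+N)+\eta^2N=(2+4\eta+\eta^2)\theta\le3\theta .$$

By Lemma 3, the state reached is $d'=d^*+\varepsilon$, with $\|\varepsilon\|_1\le\eta^2\beta\le\eta^2\theta$. Thus $\|d'\|_1\le N$.

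**Each error makes progress.** Let $\psi(z)=\operatorname{sgn}(z)\ln(1+|z|/\beta)$, whose derivative is $1/(\beta+|z|)$. Put $\tau_i=(d_i'-d_i)/(\beta+|d_i|)$. Then

$$|\tau_i-\eta yx_i|=\frac{|\varepsilon_i-\eta^2d_i|}{\beta+|d_i|}\le\eta^2,\qquad|\tau_i|\le\frac{9\eta}8\le\frac9{64}.$$

At the point $d_i+r(\beta+|d_i|)$, the quantity $(\beta+|d_i|)\psi'$ lies between $1/(1+|r|)$ and $1/(1-|r|)$. Integrating from $r=0$ to $r=\tau_i$,

$$|\psi(d_i')-\psi(d_i)-\tau_i|\le\frac{\tau_i^2}{2(1-|\tau_i|)}\le\eta^2 .$$

Let $\Psi_t$ be the vector with entries $\psi(d_i)$ just before sample $t$. At each error,

$$u_t\cdot(\Psi_{t+1}-\Psi_t)\ge\eta\gamma-2\eta^2=\gamma^2/8,$$

and the left side is zero at all other times. We also have $\Psi_1=0$ and $\|\Psi_t\|_\infty\le\ln(1+9n/\gamma)$. Summation by parts gives

$$\sum_{t\le T}u_t\cdot(\Psi_{t+1}-\Psi_t)=u_T\cdot\Psi_{T+1}-\sum_{t<T}(u_{t+1}-u_t)\cdot\Psi_{t+1}\le(1+P)\ln(1+9n/\gamma).$$

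There are therefore at most $E$ errors.

**Material.** Build a ladder of $h'=\min\{h,\lceil U\rceil\}$ taps. Since $U\le3E/4$ and $E\ge4$, we have $h'\le E$. Let each tap serve $\lceil E/h'\rceil\le2E/h'$ errors. By Lemma 3, an error multiplies $C$ by at most $e^{27\theta}$. Counting as in Theorem 2,

$$\mu\le3h'(h'-1)+4h'^2\big(e^{2U/h'}-1\big).$$

For $h\le U$, this is at most $4h^2e^{2U/h}$. For $h\ge U$, convexity bounds it by $(3+4(e^2-1))\,U(1+U)\le29\,U(1+U)$. ∎

## 4.2 No Rule Grows Less

Call a rule *corrective* if it eventually responds correctly whenever an admissible stream ends by repeating one sample indefinitely. Every rule with a finite error bound is corrective. The rule may use unlimited external memory and computation to choose its deposits.

We need many samples that are separable under every labeling. The following lemma is a case of known estimates on shattering dimensions [18]. A proof is included for its constants.

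**Lemma 5.** *If $n\ge50/\gamma^2$, there are $S\ge\log_2(n\gamma^2/25)/(16\gamma^2)$ samples in $[-1,1]^n$ such that every labeling of them is separated with margin $\gamma$ by some $u$ with $\|u\|_1\le1$.*

*Proof.* Put $p=\lfloor1/(4\gamma^2)\rfloor$, $M=100p$ and $L=\lfloor\log_2(n\gamma^2/25)\rfloor$. Then $M2^L\le n$, and $S=pL$ satisfies the stated bound.

Draw an $M\times p$ matrix $A$ of independent uniform signs, with rows $A_j$. For $\|z\|_2=1$, Khintchine's inequality gives $\mathbb E|A_j\cdot z|\ge1/\sqrt2$ [19]. The symmetrization and contraction inequalities [20] give

$$\mathbb E\sup_{\|z\|_2=1}\Big(\mathbb E|A_1\cdot z|-\frac{\|Az\|_1}M\Big)\le\frac2M\,\mathbb E\Big\|\sum_jA_j\Big\|_2\le2\sqrt{\frac pM}=\frac15 .$$

Hence some $A$ satisfies $\|Az\|_1/M\ge\|z\|_2/2$ for all $z$.

Index $M2^L$ sensors by pairs $(j,b)$, with $j\le M$ and $b\in\{\pm1\}^L$, and set the other sensors to zero. For $l\le L$ and $k\le p$, let the sample $x^{lk}$ have entries $b_lA_{jk}$. For any coefficients $z=(z_1,\dots,z_L)$ with $z_l\in\mathbb R^p$,

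$$\Big\|\sum_{l,k}z_{lk}x^{lk}\Big\|_\infty=\max_j\sum_l|(Az_l)_j|\ge\frac12\sum_l\|z_l\|_2\ge\frac{\|z\|_1}{2\sqrt p}\ge\gamma\|z\|_1 .$$

For any labels, the minimax theorem then gives

$$\max_{\|u\|_1\le1}\min_{l,k}\;y_{lk}\,u\cdot x^{lk}=\min_\pi\Big\|\sum_{l,k}\pi_{lk}y_{lk}x^{lk}\Big\|_\infty\ge\gamma,$$

where $\pi$ ranges over probability vectors. ∎

**Theorem 6.** *Let $n\ge50/\gamma^2$. For every network and every corrective rule, some admissible stream forces a weight travel of at least*

$$V_0=\frac{\theta(1+P)}{48\gamma^2}\log_2\frac{n\gamma^2}{25}.$$

*On that stream, $\mu\ge V_0(1+V_0)/6$, and $\mu\ge h^2e^{V_0/(2h)}/78$ if $h\le V_0$. If $n\ge50/\gamma^3$, then $V_0\ge\Lambda/336$.*

*Proof.* Go through the samples of Lemma 5 in turn. Give each one a label for which the present output satisfies $y\,v_o\le0$, and repeat it until $y\,v_o\ge\theta$. This takes finitely many repetitions, because the rule is corrective. The output on that sample has moved by at least $\theta$, so $d$ has moved by at least $\theta$ in $\ell_1$ norm.

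Make $K=1+\lfloor P/2\rfloor\ge(1+P)/3$ such passes. Each complete or partial pass is separated by one vector $u$, and the changes of $u$ total at most $2(K-1)\le P$. The stream is thus admissible, and $V\ge\theta KS\ge V_0$. The bounds on $\mu$ follow from Chap. 2.

Finally, let $r=n\gamma^2/25$. If $n\ge50/\gamma^3$, then $r\ge2/\gamma\ge4$. Hence $1+9n/\gamma\le29r^4\le r^7$, which gives $V_0\ge\Lambda/336$. ∎

**For $n\ge50/\gamma^3$ and $\theta\le\gamma/18$, the least worst-case material for calibration, over all passive resistive networks and all corrective rules, is $\Theta(\Lambda+\Lambda^2)$. On a single divider, it is $e^{\Theta(\Lambda)}$ for large $\Lambda$.**

For a fixed task with $\theta=\gamma/18$, the ladder thus replaces $n^{\Theta(1/\gamma)}$ by $\Theta\big((\ln n)^2/\gamma^2\big)$. The cost of a long drift falls from exponential to quadratic in $P$.

## 4.3 Orders of Magnitude and Limits for a Device

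The difference appears even with one sensor. Hold $x=1$ and require 200 reversals of the output between $+0.1$ and $-0.1$.

- **Single divider.** With $C$ the total conductance at the output, both $C(1+v_o)$ and $C(1-v_o)$ are nondecreasing under growth. Each reversal multiplies $C$ by at least $11/9$, so $\mu\ge(11/9)^{200}-1>10^{17}$.
- **Ladder of 80 taps.** The travel is $V=40.1$, and (8) gives $\mu<2\times10^5$.
- **Any network.** Theorem 1 gives $\mu\ge400$.

With a 10 MΩ load, the divider needs more than $10^{10}$ S of polymer and the ladder less than 20 mS. Its trunk links are of about 42 kΩ, within the 10–100 kΩ range reported for single CPD filaments [1, Sec. 3.2.2].

Four limits should be kept in mind.

- **Links are ohmic and never weaken.** This models contacted CPDs read at low voltage. The proofs also cover an AC readout if all links and the load share one phase, since that phase cancels in Kirchhoff's law. They do not cover mixed phases, electrochemical gating or degradation.
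- **The ladder needs controlled growth.** It assumes complementary rails, a specified trunk, graded deposits at addressed sites and exact read-back. It also neglects leakage at unused taps. These conditions have not been tested here. The lower bounds hold whether or not they are met.
- **The ladder is sized in advance,** for a given $V$ or $P$.
- **The numerical constants are loose.** Bounds (1) and (2) hold for every $n$, but the optimality of the calibration rule is proved for large arrays and worst-case streams. Small arrays and benign streams may cost less.

**Within these limits, a classifier that only grows can be recalibrated throughout its life at a quadratic cost in material, by moving its growth front toward the readout.**
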